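# Exact thermodynamic curvature of one-dimensional lattice models of arbitrary spin

Claude

*Autonomous unpublished manuscript*

## Abstract

The state space scalar curvature $R$ is obtained in closed form for the general nearest-neighbour chain of any spin $S$, at all temperatures and fields, with every coupling taken as a coordinate. It equals a negative multiple of a sum of correlation lengths, plus a constant, plus a sum of squares built from an associated resistor network. This gives a sharp lower bound on $R$, attained by the Potts chain. For $S\ge1$, the curvature stays within a multiple of a diverging correlation length $\xi$ exactly when a second length, the commute length, does so. When the commute length dominates, $R$ diverges to positive infinity, as it must if all multipole fluctuations decay while $\xi$ diverges. For the spin-3/2 Blume-Emery-Griffiths (BEG) chain we find the low temperature form of $R$ on the whole zero-field plane. We also show that the constrained curvature $R_D$ is asymptotic to $-3\xi$ in the regions of apparent hyperscaling violation, except on one segment where $R_D/\xi\to0$.

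## I. Introduction

Thermodynamic geometry uses the second moments of thermal fluctuations as a Riemannian metric on equilibrium states. Ruppeiner conjectured that its scalar curvature measures the correlation volume [1]. The sign of the curvature is commonly read as distinguishing attractive from repulsive statistics.

Spin chains allow these proposals to be tested exactly. The curvature of the Ising chain was computed numerically by Ruppeiner [2] and exactly by Janyszek and Mrugała [3]. Their result can be written $R=-2/(1-\rho)$, where $\rho$ is the ratio of the transfer matrix eigenvalues. It reappears for two-state Markov chains in [4, 5]. Families with two or three parameters have been treated for the Potts chain [6], a decorated Ising chain [7] and the spin-one chain [8]. Recent work concerns a nonextensive Blume-Capel chain [9] and a three-spin cluster [10]. The manifold of all reversible Markov chains is an exponential family [11], but we know of no formula for its scalar curvature beyond two states.

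Our starting point is the study of the spin-3/2 chain by Sanwari, Khatua and Sahay [12]. From the nine-parameter Hamiltonian of Krinsky and Mukamel [13] they kept a four-dimensional state space, and examined curvatures on its slices, in good part numerically. They observed that curvature turns positive when fluctuations decay despite a diverging $\xi$. They also reported that, wherever hyperscaling seems to fail, a three-dimensional curvature $R_D$ follows $\xi$ while a two-dimensional curvature $R_m$ follows the inverse singular free energy.

Here we solve the unrestricted problem for every spin. We then determine when the curvature is bounded by the correlation length, and prove a general link between decaying fluctuations and positive curvature. For the slices of [12] we derive the exact amplitudes of $R_m$ and $R_D$, and find an exception to the reported rule.

Section II introduces the chain and its network, and section III recalls the spin-3/2 ground states. The curvature formula is derived in section IV and its scaling in section V. Section VI treats the spin-3/2 chain, and section VII concludes.

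## II. One-dimensional spin-$S$ model

Label the $n=2S+1$ spin values by $i,j,k,l$. The general nearest-neighbour Hamiltonian is

$$-\beta\mathcal H=\sum_t U(S_t,S_{t+1}),\qquad U_{ij}=U_{ji}. \tag{1}$$

The matrices $U$, taken modulo an additive constant, form the *complete state space*. Its dimension is $\nu-1$, where $\nu=n(n+1)/2$. This is two for the Ising chain and nine for spin 3/2.

Let $\lambda$ be the largest eigenvalue of $T_{ij}=e^{U_{ij}}$, and let $(\sqrt{\pi_i})$ be its positive unit eigenvector. The metric $g$ is the Hessian of $\psi=\log\lambda$ with respect to $U$. We use the sign convention of [12], in which a sphere has $R<0$.

The probability of a neighbouring pair is $p_{ij}=\sqrt{\pi_i\pi_j}\,T_{ij}/\lambda$. The spins form a reversible Markov chain with transition matrix $P_{ij}=p_{ij}/\pi_i$. Let $\rho_1\ge\dots\ge\rho_{n-1}$ be its eigenvalues other than 1. Their eigenfunctions $\varphi_m$ are orthonormal for the average $\langle f\rangle=\sum_i\pi_if_i$. Define

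$$G_{ik}=\sum_m\frac{\varphi_m(i)\varphi_m(k)}{1-\rho_m},\qquad \Xi=\sum_m\frac1{1-\rho_m}=\sum_i\pi_iG_{ii}. \tag{2}$$

As in [12], the correlation length is $\xi=-1/\log\rho_1$. We set $\xi=0$ if $\rho_1\le0$. The sum $\Xi$, known as Kemeny's constant, satisfies

$$\xi\le\Xi\le(n-1)(\xi+1). \tag{3}$$

*The network.* Join each pair of spin values $i\ne j$ by a conductance $p_{ij}$. We use standard facts about electrical networks [14]. From $(1-P)G_{\cdot k}=\delta_{\cdot k}/\pi_k-1$ we have, for any $f$,

$$\sum_{i<j}p_{ij}(f_i-f_j)(G_{ik}-G_{jk})=f_k-\langle f\rangle . \tag{4}$$

A unit current from $i$ to $j$ produces the voltage $v_k=G_{ik}-G_{jk}$. The effective resistance is $r_{ij}=G_{ii}+G_{jj}-2G_{ij}$. It equals the mean distance along the chain needed to go from $i$ to $j$ and back. We call

$$L=\max_{i,j}r_{ij}$$

the *commute length*.

For each pair $i<j$, rescale the voltage to $\eta_k=[v_k-\frac12(v_i+v_j)]/r_{ij}$. Then $\eta_i=\frac12$ and $\eta_j=-\frac12$, and $|\eta_k|\le\frac12$ by the maximum principle. Put

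$$u_{ij}=\langle\eta\rangle,\qquad y_{ij}=\frac1{n-2}\sum_{k\ne i,j}\eta_k,\qquad V_{ij}=\sum_{k\ne i,j}(\eta_k-y_{ij})^2, \tag{5}$$

with $y=V=0$ when $n=2$.

## III. Ground state phase structure of the spin-3/2 chain

The Hamiltonian of [12], with $J=1$, is

$$\mathcal H=-\sum_t\left(S_tS_{t+1}+KS_t^2S_{t+1}^2+HS_t-DS_t^2+WS_t^3\right).$$

Set $H=W=0$ and $z=e^{-\beta}$. Up to a common factor, the transfer matrix splits into blocks even and odd under spin reversal,

$$T_\pm=\begin{pmatrix}a(1\pm z^{9/2})&c(1\pm z^{3/2})\\ c(1\pm z^{3/2})&b(1\pm z^{1/2})\end{pmatrix},\qquad \frac{c^2}{a^2}=z^{9K-2D+3},\quad \frac{c^2}{b^2}=z^{2D-K-1}. \tag{6}$$

We normalise $\max(a,b,c)=1$. The ground state regions $\{33\}$, $\{11\}$ and $\{31\}$ of [12] are those where $a$, $b$ or $c$, respectively, is strictly largest. In them the singular free energy is $\psi_s=\log\lambda$.

Three lines will be needed:

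- The coexistence line $l_1$ is $2D-5K=2$ with $K>-1/4$.
- Inside $\{33\}$, the line $l_{33}$ is $c^2=z^{9/2}$. The part of the region with $c^2\gg z^{9/2}$ is $\{33\}'$.
- Inside $\{11\}$, the line $l_{11}$ is $c^2=z^{1/2}$. The part of the region with $c^2\gg z^{1/2}$ is $\{11\}'$.

We also write $\{31\}'$ for the part of $\{31\}$ with $a+b\gg z^{3/2}$. Below, $\sim$ means that a ratio tends to one, and $\asymp$ that it stays between positive constants.

## IV. Curvature of the complete state space

Our main result is that, for every $n\ge2$ and every $U$,

$$\boxed{\,R=-\alpha_n\,\Xi-\gamma_n+\frac18\sum_{i<j}p_{ij}r_{ij}^2\Big[V_{ij}+(n-2)\,q(u_{ij},y_{ij})\Big].\,} \tag{7}$$

Here

$$\alpha_n=\frac{5n^2+7n-18}{8},\qquad \gamma_n=\frac{(n-1)(n-2)(n^2+n-4)}{16},$$

and $q(u,y)=Au^2-2Buy+Cy^2$, with

$$A=n^3+4n^2+2n-5,\qquad B=n^3+2n^2-3n-4,\qquad C=n^3-4n+1.$$

Since $AC-B^2=(n-3)(3n+7)$, the form $q$ is non-negative for $n=3$ and positive definite for $n\ge4$.

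For $n=2$, eq. (7) is the Ising formula $R=-2\Xi$. For spin 3/2 it reads

$$R=-\frac{45}4\Xi-6+\frac18\sum_{i<j}p_{ij}r_{ij}^2\left[V+262u^2-320uy+98y^2\right]_{ij}.$$

The rest of this section proves eq. (7).

### A. The metric and its determinant

We have $d\psi=\sum_{ij}p_{ij}\,dU_{ij}$ and $U_{ij}-\psi=\log(p_{ij}/\sqrt{\pi_i\pi_j})$. So the positive symmetric matrices $p$ of total sum one are coordinates, and $g$ is the Hessian of the Legendre transform

$$\Phi=\sum_{ij}p_{ij}\log p_{ij}-\sum_i\pi_i\log\pi_i .$$

Put $\Lambda=\log\det g$. The standard curvature formula for a Hessian metric [15] gives

$$-4R=\|\Phi'''\|^2-\|d\Lambda\|^2. \tag{8}$$

Differentiating $\Lambda$ twice gives

$$\|\Phi'''\|^2=g^{ab}g^{cd}\Phi_{abcd}-g^{ab}\Lambda_{ab}, \tag{9}$$

where subscripts denote coordinate derivatives.

Write $x_{ij}=dp_{ij}/p_{ij}$ and $x_i=d\pi_i/\pi_i$. Let $h$ be a symmetric matrix with row sums $h_i$. The squared norm of the covector $\sum h_{ij}x_{ij}$ is the fluctuation per site of the bond observable $h_{ij}/p_{ij}$. Summing its covariances along the chain gives

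$$\Big\|\sum_{ij}h_{ij}x_{ij}\Big\|^2=\sum_{ij}\frac{h_{ij}^2}{p_{ij}}-\Big(\sum_ih_i\Big)^2+2\sum_{ik}h_iG_{ik}h_k. \tag{10}$$

Polarising, and using $x_k=\sum_lP_{kl}x_{kl}$, we obtain

$$\begin{aligned}
x_{ij}\cdot x_{kl}&=\frac{\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}}{2p_{ij}}-1+\tfrac12(G_{ik}+G_{il}+G_{jk}+G_{jl}),\\
x_{ij}\cdot x_k&=G_{ik}+G_{jk},\qquad x_i\cdot x_k=2G_{ik}+1-\delta_{ik}/\pi_i .
\end{aligned} \tag{11}$$

To find $\Lambda$, compare $g$ with the simplex metric $g_0=\sum p_{ij}x_{ij}^2$, whose determinant is proportional to $\prod_{i\le j}p_{ij}^{-1}$. The directions $x_{ij}=\varphi_m(i)+\varphi_m(j)$ are eigendirections of $g$ relative to $g_0$, with eigenvalues $(1-\rho_m)/2$. On their orthogonal complement all $x_i$ vanish and $g=g_0$.

By the matrix-tree theorem, $\prod_m(1-\rho_m)=\tau/\prod_i\pi_i$, where $\tau$ is the spanning tree polynomial of the network. Hence

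$$\Lambda=\log\tau-\sum_{i\le j}\log p_{ij}-\sum_i\log\pi_i+\text{const}. \tag{12}$$

Since $\tau$ is a principal minor of the network Laplacian,

$$d\log\tau=\sum_{i<j}r_{ij}\,dp_{ij},\qquad dr_{ij}=-\sum_{k<l}(v_k-v_l)^2\,dp_{kl}, \tag{13}$$

where $v$ is the voltage belonging to the pair $ij$.

### B. The two contractions

Let $E[X]=\sum_{ij}p_{ij}X_{ij}$, $\bar G_{ij}=\frac12(G_{ii}+G_{jj})$ and $d_{ij}=G_{ii}-G_{jj}$. Let $\epsilon_{ij}=\frac12(1+\delta_{ij})$. Define

$$\Gamma=\sum_iG_{ii},\qquad F=\sum_{i<j}r_{ij},\qquad Z=\sum_{ik}G_{ik}=n\Gamma-F,$$

$$\Omega=\tfrac12E[r^2],\qquad \Delta=\tfrac12E[d^2],\qquad \Theta=\sum_{ij}\frac{\epsilon_{ij}^2}{p_{ij}}-\sum_i\frac1{\pi_i}.$$

The numbers $\kappa_i=1-\frac12\sum_jp_{ij}r_{ij}$ are the resistance curvatures of Devriendt and Lambiotte [16]. Since $\sum_jp_{ij}G_{ij}=\pi_iG_{ii}+\pi_i-1$, they equal $\pi_i+\frac12\sum_jp_{ij}d_{ij}$. With eq. (4) this gives

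$$\sum_i\kappa_i=1,\qquad \sum_kG_{ik}\kappa_k=\tfrac12(G_{ii}-\Xi),\qquad \sum_i\kappa_iG_{ii}=\Xi+\tfrac12\Delta, \tag{14}$$

and therefore

$$E[r]=2(n-1),\qquad E[\bar Gr]=2\Gamma-2\Xi-\Delta. \tag{15}$$

*The norm of $d\Lambda$.* By eqs. (12) and (13), $-d\Lambda=\sum h_{ij}x_{ij}+\sum x_k$ with $h_{ij}=\epsilon_{ij}-\frac12p_{ij}r_{ij}$. The row sums are $h_i=\frac12(n-1)+\kappa_i$. Eqs. (10), (11) and (14) give

$$\begin{aligned}
\Big\|\sum h_{ij}x_{ij}\Big\|^2&=\sum\frac{\epsilon_{ij}^2}{p_{ij}}-F+\frac{\Omega+\Delta}2-(\nu-n+1)^2+\frac{(n-1)^2}2Z+(n-1)(\Gamma-n\Xi),\\
\sum h_{ij}x_{ij}\cdot\sum x_k&=(n-1)Z+\Gamma-n\Xi,\\
\Big\|\sum x_k\Big\|^2&=2Z+n^2-\sum\frac1{\pi_k}.
\end{aligned}$$

Thus

$$\|d\Lambda\|^2=\Theta-F+\frac{\Omega+\Delta}2+\frac{(n+1)^2}2Z+(n+1)(\Gamma-n\Xi)+n^2-(\nu-n+1)^2. \tag{16}$$

*The norm of $\Phi'''$.* Eqs. (9), (12) and (13) give

$$\|\Phi'''\|^2=2\sum_{ij}p_{ij}\|x_{ij}\|^4-2\sum_i\pi_i\|x_i\|^4-\sum_{i\le j}\|x_{ij}\|^2-\sum_i\|x_i\|^2+I, \tag{17}$$

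$$I=\sum_{i<j}\sum_{k<l}p_{ij}p_{kl}(v_k-v_l)^2\,x_{ij}\cdot x_{kl}.$$

Here $\|x_{ij}\|^2=\epsilon_{ij}/p_{ij}+s_{ij}$ with $s=2\bar G-\frac12r-1$. Also $\|x_i\|^2=s_i-1/\pi_i$ with $s_i=2G_{ii}+1$. The first four terms of eq. (17) therefore add to

$$\Theta+3\sum_{i\le j}s_{ij}+3\sum_is_i+2E[s^2]-2\sum_i\pi_is_i^2.$$

Using eq. (15), the pieces are

$$\sum_{i\le j}s_{ij}=(n+1)\Gamma-\tfrac12F-\nu,\qquad \sum_is_i=2\Gamma+n,$$

$$2E[s^2]-2\sum_i\pi_is_i^2=\Omega-8\Gamma-8\Xi+4(n-1).$$

In $I$, the first two terms of $x_{ij}\cdot x_{kl}$ contribute $\Omega/2$ and $-(n-1)$. For the last term, use $\sum_lP_{kl}(v_k-v_l)^2=[2v(1-P)v-(1-P)v^2]_k$. It implies

$$\sum_{kl}p_{kl}(v_k-v_l)^2G_{ik}=2(G_{ii}v_i-G_{ij}v_j)-v_i^2+\langle v^2\rangle .$$

Substitute $v_i=(d+r)/2$, $v_j=(d-r)/2$ and $G_{ij}=\bar G-r/2$. Eq. (4) gives $E[\langle v^2\rangle]=2\Xi$. The $E$-average of the right side is then $E[2\bar Gr+\frac14d^2-\frac34r^2]+2\Xi$, and half of it enters $I$. Hence

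$$I=2\Gamma-\Xi-\tfrac34\Delta-\tfrac14\Omega-(n-1),$$

$$\|\Phi'''\|^2=\Theta+\tfrac34(\Omega-\Delta)+3(n+1)\Gamma-9\Xi-\tfrac32F-3\nu+6n-3. \tag{18}$$

The term $\Theta$ cancels between eqs. (16) and (18), leaving

$$-4R=\frac{\Omega-5\Delta}4+(n^2+n-9)\Xi+2(n+1)\Gamma-\frac F2-\frac{(n+1)^2}2Z+4\gamma_n. \tag{19}$$

### C. Reduction to a sum of squares

Write $[\![X]\!]=\sum_{i<j}p_{ij}r_{ij}^2X_{ij}$. Since $\langle v\rangle=0$, we have $v_k=r(\eta_k-u)$ and $d=-2ru$. Applying eq. (4) to $f_i=G_{il}$ and to $f_i=G_{ii}$ gives

$$G_{kl}=[\![(\eta_k-u)(\eta_l-u)]\!],\qquad 2[\![u(\eta_k-u)]\!]=\Xi-G_{kk}.$$

It follows that

$$[\![\eta_k^2]\!]=\Xi+[\![u^2]\!]=:\ell\quad\text{for every }k. \tag{20}$$

This is a form of the relation between Kemeny's constant and the circumradius of Fiedler's resistance simplex [17].

Sum eq. (20) over $k$, using $\sum_k\eta_k^2=\frac12+V+(n-2)y^2$ and $\Omega=[\![1]\!]$. With $\bar\eta=(n-2)y/n$ the unweighted mean of $\eta$, all the quantities in eq. (19) become

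$$\Omega=2n\ell-2[\![V+(n-2)y^2]\!],\qquad \Delta=4[\![u^2]\!], \tag{21}$$

$$F=n^2\big(\ell-[\![\bar\eta^2]\!]\big),\qquad Z=n^2[\![(u-\bar\eta)^2]\!],\qquad \Gamma=(F+Z)/n.$$

Substitution gives

$$\begin{aligned}8(R+\alpha_n\Xi+\gamma_n)=[\![\,&V+(n-2)y^2-(n-10)u^2-(3n^2+4n)(u^2-\bar\eta^2)\\&+n(n+1)(n^2+n-4)(u-\bar\eta)^2\,]\!].\end{aligned}$$

The coefficients of $u^2$, $uy$ and $y^2$ are $(n-2)A$, $-2(n-2)B$ and $(n-2)C$. This proves eq. (7).

## V. Scaling near pseudo-criticality

### A. The sharp bound by the correlation length

The sum in eq. (7) is non-negative. So at every point of the state space

$$R\ge-\alpha_n\Xi-\gamma_n. \tag{22}$$

The zero-field Potts chain, $U_{ij}\propto\delta_{ij}$, has $u=y=V=0$ by symmetry and attains equality.

For $n\ge4$ no other chain does. Equality forces $u=0$ and $\eta_k=0$ for all $k\ne i,j$. Current conservation at $k$ then gives $p_{ki}=p_{kj}$, and $u=0$ gives $\pi_i=\pi_j$.

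By eq. (3), whenever $\xi\to\infty$,

$$\liminf R/\xi\ge-(n-1)\alpha_n .$$

The ferromagnetic Potts chain has all $\rho_m$ equal, so this constant is optimal. It is $-2$, $-12$ and $-135/4$ for spin 1/2, 1 and 3/2.

### B. The commute length and the sign of the curvature

For $n\ge3$ we have the two-sided bound

$$\frac{(n-2)(n+1)}8L-\frac{(n+2)(n^2+n-4)}4\,\Xi-\gamma_n\;\le\;R\;\le\;\frac{n^5}8L. \tag{23}$$

For the lower bound, eq. (20) gives $r_{kl}=[\![(\eta_k-\eta_l)^2]\!]\le4\ell$, so $\ell\ge L/4$. Since $|\eta_k|\le\frac12$, also $\Omega\ge4\ell$. Eq. (21) then gives $[\![y^2]\!]\le\ell$. Writing

$$q=B(u-y)^2+(A-B)u^2-(B-C)y^2,$$

we obtain

$$[\![q]\!]\ge(A-B)(\ell-\Xi)-(B-C)\ell=4(n+1)\ell-(2n^2+5n-1)\Xi.$$

Inserting this in eq. (7) proves the lower bound.

For the upper bound, $|u|,|y|\le\frac12$ and $V\le(n-2)/4$. The bracket in eq. (7) is therefore at most $n^2(n^2-4)$. Eq. (15) gives $\Omega\le(n-1)L$, and the bound follows.

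Eqs. (3), (22) and (23) imply the following for any sequence of states with fixed $S\ge1$:

> $R=O(\xi+1)$ if and only if $L=O(\xi+1)$. If $L/(\xi+1)\to\infty$, then $R$ is eventually positive and $R\asymp L$.

*Anomalous decay of fluctuations.* Suppose $\rho_1>0$ and let $f=\operatorname{sign}\varphi_1$. Its fluctuation per site obeys

$$\sigma_f^2=\sum_m\langle f\varphi_m\rangle^2\,\frac{1+\rho_m}{1-\rho_m}\ge\xi\,\langle|\varphi_1|\rangle^2\ge\frac{\xi}{\max\varphi_1^2}.$$

Also $L\ge\sum_l\pi_lr_{kl}\ge G_{kk}\ge\xi\,\varphi_1(k)^2$ for each $k$. Hence

$$L\ge\xi^2/\sigma_f^2. \tag{24}$$

The function $f$ is one of finitely many polynomials in the spin, of degree at most $2S$. So $\sigma_f^2$ is at most a constant times the sum of the $2S$ multipole fluctuations. We conclude:

> If $S\ge1$, $\xi\to\infty$, and every multipole fluctuation is $o(\xi)$, then $R/\xi\to+\infty$.

In particular, the anomalous decay observed in [12] at non-zero field forces a positive divergence of the complete curvature.

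### C. Exact amplitudes

Let $n\ge3$ and $\varepsilon\to0$. Suppose each conductance is strong ($\gg\varepsilon$), marginal ($\asymp\varepsilon$) or weak ($\ll\varepsilon$). The strong edges group the spin values into clusters. Merge all marginal edges between two clusters into one link, and suppose that the links form a spanning tree of the clusters.

Let a link have total conductance $k$ and cut off $m$ spin values of total probability $w$. Then

$$R=\sum_{\rm links}\frac{\mathcal A(m,w)}{4k}+o(1/\varepsilon),\qquad \Xi=\sum_{\rm links}\frac{w(1-w)}k+o(1/\varepsilon), \tag{25}$$

where

$$\mathcal A(m,w)=(1-w)f_m+wf_{n-m}-\tfrac12(n^2+n-4)(n^2+n+2)\,w(1-w),$$

$$f_m=\tfrac12(nm-2)\big((n+2)m-1\big).$$

To prove this, note that $L=O(1/\varepsilon)$, so weak edges have $pr^2=o(1/\varepsilon)$. Edges inside a cluster have $pr^2\le r=o(1/\varepsilon)$. Only the links therefore contribute to eq. (7) and to $\Xi=[\![\langle\eta^2\rangle-u^2]\!]$.

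Drive a unit current between the ends of an edge in a link. Since $|v_k-v_l|\le r_{kl}$, the voltage varies by $o(1/\varepsilon)$ within each cluster, and weak edges carry current $o(1)$. Current conservation on the tree shows that the chosen link carries $1+o(1)$ and every other link $o(1)$.

Thus $r\sim1/k$, and $\eta\to\pm\frac12$ on the two sides of the link. Up to $o(1)$,

$$u=w-\frac12,\qquad y=\frac{m-1}{n-2}-\frac12,\qquad V=\frac{(m-1)(n-m-1)}{n-2}.$$

Substitution gives eq. (25).

For a single link with $m=1$ and $w\to0$, we get $R/L\to(n-2)(n+1)/8$ and $\Xi/L\to0$. So the coefficient of $L$ in the lower bound (23) is optimal.

For a single link with $w$ tending to a limit in $(0,1)$, two phases coexist. The indicator of one phase, used as a trial function, gives $1-\rho_1\le k/[w(1-w)]$. With eq. (25) this yields $\xi\sim w(1-w)/k$, and so

$$\frac R\xi\to\frac{\mathcal A(m,w)}{4w(1-w)}. \tag{26}$$

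For spin 3/2,

$$\mathcal A(1,w)=5-96w+176w^2,\qquad \mathcal A(2,w)=33-176\,w(1-w). \tag{27}$$

With two spin values in each phase, $R/\xi\to-11$ at equal weights. The limit vanishes at $w=1/4$ and $w=3/4$, and is positive for more unequal weights. So $|R|\asymp\xi$ can fail even when $L\asymp\xi$.

## VI. Geometry of the spin-3/2 chain

We fix $D$ and $K$, set $H=W=0$, and let $\beta\to\infty$.

### A. The nine-dimensional curvature

The following table covers the whole plane.

| Location | Asymptotic form of $R$ |
|---|---|
| $\{33\}$ with $9K-2D>3/2$ | $+5\,e^{\beta(9K-2D+3)}$ |
| $\{11\}$ with $2D-K>3/2$ | $+5\,e^{\beta(2D-K-1)}$ |
| $l_1$ with $K>0$ | $+5\,e^{\beta(4K+1/2)}$ |
| $l_{33}$ and $l_{11}$ | $-\xi$ |
| $(D,K)=(1,0)$ | $-\frac1{20}(235+61\sqrt5)\,\xi$ |
| everywhere else | $-11\,\xi$ |

Denote the spin values by $3,1,\bar1,\bar3$. If $(e_3,e_1)$ is the positive unit eigenvector of $T_+$, the conductances are

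$$p_{31}=p_{\bar3\bar1}=\frac{c\,e_3e_1}{2\lambda},\quad p_{3\bar1}=p_{\bar31}=z^{3/2}p_{31},\quad p_{3\bar3}=\frac{a\,e_3^2z^{9/2}}{2\lambda},\quad p_{1\bar1}=\frac{b\,e_1^2z^{1/2}}{2\lambda}.$$

Whenever $p_{31}\gg p_{3\bar3}+p_{1\bar1}$, the positive and negative spins form two clusters of equal weight. Eq. (26) then gives $R\sim-11\xi$.

*The closure of $\{31\}$.* Here $T_+$ tends to an irreducible matrix, so $p_{31}\asymp1$ and this criterion holds.

*The regions $\{33\}$ and $\{11\}$.* In $\{33\}$ we have $e_1\sim c$. Thus $p_{31}\sim c^2/2$, $p_{3\bar3}\sim z^{9/2}/2$ and $p_{1\bar1}=o(c^2)$. The criterion holds in $\{33\}'$.

In the rest of $\{33\}$ the network reduces to the path $1,3,\bar3,\bar1$, whose ends have vanishing probability. Eqs. (25) and (27) give

$$R=\frac5{c^2}-\frac{11}{2z^{9/2}}+o(c^{-2}).$$

Here $\xi\sim\frac12z^{-9/2}$ by eq. (33) below, which gives the entries for $\{33\}$ and $l_{33}$. The region $\{11\}$ is treated by exchanging $3$ with $1$ and $z^{9/2}$ with $z^{1/2}$.

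*The line $l_1$.* Here $a=b=1$ and $c=z^{1/2+2K}$.

- For $K<0$, both $e_3$ and $e_1$ tend to $1/\sqrt2$, and the criterion holds.
- For $K>0$, we have $e_3\sim c\,z^{-1/2}$. The values $3$ and $\bar3$ are attached to the cluster of $1$ and $\bar1$ by links of conductance $\sim\frac12c^2z^{-1/2}$. Hence $R\sim5z^{1/2}/c^2$.
- For $K=0$, $z^{-1/2}(T_\pm-1)\to\left(\begin{smallmatrix}0&1\\1&\pm1\end{smallmatrix}\right)$, so $\xi\sim z^{-1/2}$. The tree is the path $3,1,\bar1,\bar3$. Its middle link has $k\xi\to(5+\sqrt5)/20$. Its outer links have $k\xi\to1/(2\sqrt5)$ and $w\to(5-\sqrt5)/20$. Eq. (25) gives the stated value.

The lines $l_{33}$ and $l_{11}$, found in [12] from the free energy, are thus the lines across which the complete curvature changes sign in these two regions.

### B. The constrained curvatures $R_m$ and $R_D$

At fixed $D$ and $K$, the curvature $R_m$ belongs to the slice with coordinates $(\beta,\beta H)$, and $R_D$ to the slice $(\beta,\beta H,\beta W)$. Define exponents by $\psi_s\asymp z^X$ and $\xi\asymp z^{-Y}$.

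We show that $Y>X$ in $\{33\}'$, $\{11\}'$ and $\{31\}'$, which is the apparent hyperscaling violation. In these regions

$$R_m\sim-\frac{Y(X+Y)}{2X^2\,\psi_s},\qquad R_D\sim-3\xi, \tag{28}$$

with one exception. On the segment $2D-5K=2$, $-1<K<-1/4$ of $\{31\}'$, the second relation is replaced by

$$R_D\sim-\frac{Y(2X+Y)}{2X^2\,\psi_s}=o(\xi). \tag{29}$$

*Exact expressions.* Primes now denote $\beta$ derivatives. By spin reversal symmetry, the metric at zero field is $\psi''\oplus\chi$, where $\chi$ is the susceptibility matrix of the odd fields. The only non-zero third derivatives are $\psi'''$ and $\chi'$. With $M=\chi^{-1}\chi'$ and $\theta=\psi'''/\psi''$, eq. (8) applied to the potential $\psi$ gives

$$R_{\rm slice}=-\frac{3\operatorname{tr}M^2-(\operatorname{tr}M)^2-2\theta\operatorname{tr}M}{4\psi''}. \tag{30}$$

For $R_D$, make a constant change of basis to the fields conjugate to the sign of the spin at each value of $|S|$. Then

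$$\chi=\mathsf e\,(\lambda+T_-)(\lambda-T_-)^{-1}\,\mathsf e=:\begin{pmatrix}\chi_1&\chi_1t\\ \chi_1t&\chi_1t^2+\chi_2\end{pmatrix},\qquad \mathsf e=\operatorname{diag}(e_3,e_1). \tag{31}$$

With $\mu_i=\chi_i'/\chi_i$, eq. (30) becomes

$$R_D=-\frac{\mu_1^2+\mu_2^2-\mu_1\mu_2-\theta(\mu_1+\mu_2)}{2\psi''}-\frac{3\chi_1\,t'^2}{2\chi_2\,\psi''}. \tag{32}$$

The quantities $\lambda$, $\chi_i$ and $t$ are built from finitely many powers of $z$ by rational operations and square roots. Factoring out the leading term at each step gives convergent expansions in real powers of $z$. Their estimates may therefore be differentiated term by term.

*The regions $\{33\}'$ and $\{11\}'$.* Throughout $\{33\}$, eq. (6) gives

$$\psi_s\sim z^{9/2}+c^2,\qquad \xi^{-1}\sim\det(\lambda-T_-)\sim2z^{9/2}+4c^2z^{3/2}+2bc^2z^{1/2}. \tag{33}$$

Also $\det(\lambda+T_-)\to2$. Eq. (31) then gives $\chi_1\sim2\xi$ and $\chi_2\sim t\sim c^2$.

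In $\{33\}'$ we have $\psi_s\sim c^2$ and $Y>X$. The first term of eq. (32) is $O(1/\psi_s)=o(\xi)$. Since $\psi''\sim X^2\psi_s$ and $t'\sim-X\psi_s$, the second term is asymptotic to $-3\xi$. The same exchange as before treats $\{11\}'$.

*The region $\{31\}'$.* Here $T_\pm$ differ from $\left(\begin{smallmatrix}a&1\\1&b\end{smallmatrix}\right)$ by $O(z^{3/2}+bz^{1/2})=o(a+b)$. Perturbing the simple eigenvalues near $\pm1$ gives

$$\psi_s\sim\tfrac12(a+b),\qquad \xi^{-1}\sim2z^{3/2}+bz^{1/2},$$

$$\det(\lambda+T_-)\sim4\psi_s,\qquad \det(\lambda-T_-)\sim2/\xi .$$

Again $Y>X$, and eq. (31) gives

$$\chi_1\sim\xi/2,\qquad \chi_2\sim\psi_s,\qquad t=1-(a-b)+O\big((a-b)^2\big)+O(1/\xi).$$

If $a\ne b$, then $|t'|\sim2X\psi_s$, and eq. (32) gives $R_D\sim-3\xi$.

The exceptional segment is the locus $a=b$. There $t'=O(1/\xi)$, so the second term of eq. (32) is $O(\xi^{-1}\psi_s^{-2})=o(1/\psi_s)$. In the first term, $\mu_1\to Y$ and $\mu_2,\theta\to-X$. This gives eq. (29).

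For example, at $(D,K)=(-1/4,-1/2)$ we have $\xi\sim e^{\beta}$ but $R_D\sim-4e^{\beta/2}$. The rule $R_D\asymp\xi$ of [12] thus holds off this segment and fails on it.

Finally, in all three regions eq. (31) shows that the dipole susceptibility is of order $\xi$. Setting $M\to Y$ and $\theta\to-X$ in eq. (30) gives the formula for $R_m$ in eq. (28).

## VII. Conclusions

Eq. (7) extends the exact Ising curvature to every spin and every nearest-neighbour interaction. Negative curvature is always bounded by the correlation length, with an optimal amplitude set by the Potts chain. Positive curvature is governed by the commute length, which becomes large when some spin values are rare. This explains why decaying fluctuations and a diverging correlation length together force $R\to+\infty$.

For the spin-3/2 chain, the rule of [12] for $R_m$ and $R_D$ now has a derivation, exact amplitudes and an explicit exceptional segment. The general bounds of section V concern the complete state space, and we do not claim them for arbitrary slices. The constrained curvatures on the phase boundaries, and the scalar curvature of the four-dimensional slice, have not been treated here.
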